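\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\setlist[enumerate]{label=\textnormal{(\alph*)},topsep=3pt,itemsep=1pt,parsep=0pt}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tA}{\mathbb{A}}
\newcommand{\tC}{\mathbb{C}}
\newcommand{\tD}{\mathbb{D}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\roots}{\mathcal{R}}
\newcommand{\Pd}{\mathrm{P}}
\newcommand{\Ho}{\mathsf{H}}
\DeclareMathOperator{\Hom}{Hom}
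\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Inc}{Inc}
\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\Dyn}{Dyn}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\crk}{crk}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Tr}{Tr}

\title{The Euler form of a gentle algebra, its roots\\ and the Coxeter polynomial via triangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the three main theorems of Jim\'enez Gonz\'alez and Mr\'oz on gentle algebras. They describe the Euler form, the classes of indecomposable perfect complexes and the Coxeter polynomial. The proofs work over any field and in any global dimension. They use neither the classification of indecomposable complexes, nor the description of Auslander--Reiten triangles, nor the theory of incidence forms. The classification is replaced by a dimension count for a trace form.

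\smallskip\noindent
\emph{Keywords:} gentle algebra, marked ribbon graph, Euler form, Dynkin type, perfect complex, Coxeter polynomial.

\noindent
\emph{MSC 2020:} 16G20, 16E35, 16E20, 05C22.
\end{abstract}

\section{Introduction}

The Euler form and the Coxeter transformation are the most accessible derived invariants of a finite dimensional algebra. For a single algebra they are usually easy to compute. It is harder to describe them for a whole class of algebras, and to decide which elements of the Grothendieck group come from indecomposable objects.

For gentle algebras with one cycle, results of this kind go back to Assem--Skowro\'nski~\cite{AS} and Bobi\'nski--Geiss--Skowro\'nski~\cite{BGS}. Jim\'enez Gonz\'alez and Mr\'oz~\cite{JM24} settled the general case in terms of the marked ribbon graph of~\cite{OPS}. Their proofs combine three substantial tools: their theory of incidence forms~\cite{JM23}, the Bekkert--Merklen classification of indecomposable complexes~\cite{BM}, which rests on a matrix problem of Bondarenko, and Bobi\'nski's description of Auslander--Reiten triangles~\cite{Bob}. Later, Gnedin~\cite{Gn} studied Cartan matrices and the Nakayama functor of gentle orders, Chang--Elagin--Schroll~\cite{CES} restated the formula for the Coxeter polynomial in terms of surfaces, and Mr\'oz~\cite{Mr} used the tools of~\cite{JM24} to factor this polynomial.

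Here we prove the three main theorems of~\cite{JM24} without any of these tools. We view a gentle algebra as an algebra of triangular matrices whose diagonal entries agree in pairs, as in Burban--Drozd~\cite{BD}, and then use linear algebra. Throughout, $A=kQ/I$ is a gentle algebra over an arbitrary field, $C$ is its Cartan matrix, $q$ is its Euler form and $G$ is its marked ribbon graph. We put $\nabla=1$ if $(Q,I)$ satisfies the multi-clock condition and $\nabla=0$ otherwise. The definitions are in Section~\ref{sec:prelim}.

\begin{theoremA}[Theorem~\ref{thm:A}]
We have $C+C^\tr=\Inc(G)\Inc(G)^\tr$, so $q$ is non-negative. Moreover:
\begin{enumerate}
\item $\nabla=1$ if and only if $G$ is bipartite.
\item $\crk(q)=|Q_1|-|Q_0|+\nabla$, and $\nabla$ is a derived invariant.
\item If $2|Q_0|-|Q_1|\geq4$, then $q$ has Dynkin type $\tA$, $\tD$ or $\tC$, and the type is $\tA$ exactly when $\nabla=1$.
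\end{enumerate}
\end{theoremA}

Theorem~\ref{thm:A} is the full version. It includes the small cases and, in finite global dimension, the basis of simple modules. We obtain the identity by counting pairs of half-edges, and the corank and Dynkin type by computing one lattice from a spanning tree.

Let $\roots_q(d)=q^{-1}(d)$. Let $\Pd(A)\subseteq K_0(\per A)$ be the set of classes of indecomposable perfect complexes. As in~\cite[Section~5]{JM24}, we include $0$ in $\Pd(A)$.

\begin{theoremB}[Theorem~\ref{thm:B}]
We have
\[
\roots_q(0)\cup\roots_q(1)\ \subseteq\ \Pd(A)\ \subseteq\ \roots_q(0)\cup\roots_q(1)\cup\roots_q(2),
\]
and the first inclusion is an equality if and only if $\nabla=1$.
\end{theoremB}

The second inclusion concerns all indecomposable complexes, and in~\cite{JM24} it is read off from their classification. Our main new step is a direct proof (Proposition~\ref{prop:two}). The endomorphisms of a complex $X$ act on the homology of a complex of vector spaces attached to $X$, and they fill half of an ambient product of matrix algebras. A local subalgebra can be this large only if the homology has dimension at most two. Theorem~B also yields the derived invariance of $\nabla$, which in~\cite{JM24} is deduced from a result of Avella-Alaminos and Geiss~\cite{AAG}.

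\begin{theoremC}[proved in Section~\ref{sec:cox}]
If $\varphi_A$ is the Avella-Alaminos--Geiss invariant of $A$, then the Coxeter polynomial of $A$ is
\[
\psi_A(z)=(z-1)^{|Q_1|-|Q_0|}\prod_{n>0,\ m\geq0}\bigl(z^n-(-1)^{n+m}\bigr)^{\varphi_A(n,m)}.
\]
\end{theoremC}

The two exact sequences and the determinant identity that we use for Theorem~C all appear in~\cite{JM24}. The simplification is that one of these sequences already gives the Coxeter transformation, so no Auslander--Reiten triangle has to be computed.

Several other ingredients are known, and we prove them in the form we need. Lemma~\ref{lem:lattice} is the usual switching argument for signed graphs~\cite{Za}. The formula for $C^{-1}$ is the Koszul duality identity, cf.~\cite{BH}. Lemma~\ref{lem:string} is part of~\cite{BM}, and its proof is in the spirit of the graph maps of~\cite{CB}. Lemma~\ref{lem:euler} is essentially in~\cite{JM23}, and we prove it by Kotzig's argument for alternating Euler trails~\cite{Ko}. The orthogonality in Proposition~\ref{prop:two} is modelled on the ``half lives, half dies'' principle of topology, cf.~the relative Calabi--Yau structures of~\cite{BrD}. We have not seen it used to bound indecomposable complexes.

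\section{Preliminary notions}\label{sec:prelim}

Modules are finite dimensional left modules, paths are composed from right to left, and $D=\Hom_k(-,k)$. For $i\in Q_0$ let $P_i=A\one_i$ and $E_i=D(\one_iA)$. We identify $\per A$ with the homotopy category of bounded complexes of projectives, and $K_0(\per A)$ with $\Z^{Q_0}$ via $[P_i]=\e_i$. Then $C_{ij}=\dim\one_iA\one_j$ and $q(x)=x^\tr Cx$. In finite global dimension, the matrix of the Euler form in the basis of simples is $C^{-\tr}$.

We use three general facts. Indecomposable objects of $\per A$ have local endomorphism algebras. A derived equivalence restricts to the perfect categories~\cite{Ri}. For a Gorenstein algebra, such as a gentle one~\cite{GR}, the Auslander--Reiten translation of $\per A$ is $\nu[-1]$, where the Nakayama functor $\nu$ sends $P_i$ to $E_i$~\cite{Ha}.

\subsection{Quadratic forms and bidirected graphs}

Write an integral quadratic form in a fixed basis as $q=\sum q_ix_i^2+\sum_{i<j}q_{ij}x_ix_j$, and put $q_{ji}=q_{ij}$. It is \textbf{connected} if the graph with edges $\{i,j\}$ for $q_{ij}\neq0$ is connected, and \textbf{unitary} if all $q_i=1$. It is \textbf{semi-Cox-regular} if all $q_i\geq0$ and $q_i\mid q_{ij}$ whenever $q_i>0$, and \textbf{Cox-regular} if moreover all $q_i>0$.

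Let $q$ be connected and non-negative, of rank $r$. If $q$ is unitary, its \textbf{Dynkin type} $\Dyn(q)$ is the Dynkin graph whose form, plus a zero form, is equivalent to $q$. The forms of $\tA_{p-1}$ and $\tD_p$ are the restrictions of $\frac12\|y\|^2$ to the lattices
\[
\textstyle Y_{\tA}=\{y\in\Z^p:\sum y_\alpha=0\}\qquad\text{and}\qquad Y_{\tD}=\{y\in\Z^p:\sum y_\alpha\text{ is even}\},
\]
where $\tD_3=\tA_3$. Following~\cite{JM24}, a non-unitary $q$ has type $\tC_r$ if its coefficients are coprime, $q_i\in\{1,2\}$ and $q_iq_j\mid q_{ij}$ for all $i\ne j$.

A \textbf{graph} $G$ consists of vertices $V$, half-edges $H$, a map $v:H\to V$ and a fixed point free involution $\iota$ of $H$. Its edges are the pairs $\bar h=\{h,\iota h\}$. A \textbf{walk} of length $\ell$ is a sequence $w=(h_1,\dots,h_{2\ell})$ such that $i_t=\{h_{2t-1},h_{2t}\}$ is an edge and $v(h_{2t})=v(h_{2t+1})$ for all $t$. It is \textbf{reduced} if $h_{2t}\neq h_{2t+1}$ for all $t$. It is \textbf{closed} if its ends $v(h_1)$ and $v(h_{2\ell})$ coincide, and \textbf{open} otherwise. The trivial walk counts as reduced and closed.

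A \textbf{bidirection} is a map $\sigma:H\to\{\pm1\}$. The sign of the edge $\bar h$ is $-\sigma(h)\sigma(\iota h)$, and $(G,\sigma)$ is \textbf{balanced} if every closed walk has an even number of negative edges. The \textbf{incidence matrix} $\Inc(G,\sigma)$ is the transpose of the map
\[
\partial:\e_{\bar h}\longmapsto\sigma(h)\e_{v(h)}+\sigma(\iota h)\e_{v(\iota h)}\in\Z^V.
\]
If no bidirection is mentioned, then $\sigma\equiv1$, and balanced means bipartite.

\subsection{Gentle algebras as algebras of triangular matrices}

Let $Q$ be a finite connected quiver with at least one arrow, and let $I$ be an admissible ideal generated by paths of length two. The usual axioms for $(Q,I)$ to be \textbf{gentle} say exactly that, at each vertex, the heads and tails of arrows can be placed in two \emph{slots} as follows:
\begin{equation}\label{eq:slots}
\parbox{0.85\textwidth}{each slot holds at most one head and at most one tail, and a path $ba$ of length two is outside $I$ if and only if the head of $a$ and the tail of $b$ share a slot.}
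\end{equation}
Let $H$ be the set of slots, and let $\iota$ exchange the two slots at each vertex. Since $\dim A<\infty$, the arrows link the slots into disjoint chains $h<h'<\cdots$. These chains are the \textbf{permitted threads}; an empty slot is a trivial thread. Let $V$ be the set of threads and $v(h)$ the thread containing $h$. The result is the \textbf{marked ribbon graph} $(G,\leq)$. It is connected, and its edge set is $Q_0$. A chain has one more slot than it has arrows, so
\begin{equation}\label{eq:p}
|V|=p:=2|Q_0|-|Q_1|.
\end{equation}

The non-trivial \textbf{permitted} paths, that is, those outside $I$, correspond to the pairs $h<g$. Let $M=\bigoplus_{\alpha\in V}M_\alpha$, where $M_\alpha$ has the slots of $\alpha$ as a basis. Let $\eps_{gh}$ be the matrix units of $\Lambda=\prod_\alpha\End_k(M_\alpha)$. Sending $\one_{\bar h}$ to $\eps_{hh}+\eps_{\iota h,\iota h}$ and the path $h<g$ to $\eps_{gh}$ gives an identification
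\begin{equation}\label{eq:matrix}
A=\{a\in\Lambda:\ a_{gh}=0\text{ unless }g\geq h,\ \text{ and }a_{hh}=a_{\iota h,\iota h}\text{ for all }h\}.
\end{equation}
In particular, each $M_\alpha$ is an $A$-module.

We say that $(Q,I)$ satisfies the \textbf{multi-clock condition} if every closed walk in $Q$ without repeated edges, read cyclically, contains an even number of relations of length two, counted in both directions. \textbf{String functions} are maps $S,T:Q_1\to\{\pm1\}$ such that distinct arrows with a common source have distinct $S$, distinct arrows with a common target have distinct $T$, and a path $ba$ lies in $I$ if and only if $S(b)=T(a)$.

A path is \textbf{forbidden} if all its subpaths of length two lie in $I$. A closed forbidden path $a_1\cdots a_\ell$ without repeated arrows is a \textbf{full cycle} if $a_\ell a_1\in I$, and an \textbf{almost-full cycle} otherwise. If $ba\in I$ is a path of length two, then the syzygy of $Aa$ is $Ab$. Hence there is no full cycle when $A$ has finite global dimension. In that case the paths of length two outside $I$ generate an admissible ideal $\tilde I$. The pair $(Q,\tilde I)$ is gentle, and its permitted paths are the forbidden paths of $(Q,I)$. Let $\tilde G$ be its marked ribbon graph. Let $\tilde\sigma$ be the bidirection that alternates along each thread of $\tilde G$, starting with $+1$. The pair $(\tilde G,\tilde\sigma)$ is the \textbf{forbidden marked ribbon graph}.

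\section{The Euler form}\label{sec:form}

\subsection{Main result}

The following statement contains all claims of the detailed version of Theorem~A in~\cite[Section~4]{JM24}. Claims about $\tilde G$, $C^{-1}$ or the basis of simples assume finite global dimension.

\begin{theorem}\label{thm:A}
The form $q$ is non-negative, and
\begin{equation}\label{eq:main}
C+C^\tr=\Inc(G)\Inc(G)^\tr,\qquad C^{-1}+C^{-\tr}=\Inc(\tilde G,\tilde\sigma)\Inc(\tilde G,\tilde\sigma)^\tr.
\end{equation}
\begin{enumerate}
\item The following are equivalent: \textnormal{(a1)} $\nabla=1$; \textnormal{(a2)} there are string functions with $S=-T$; \textnormal{(a3)} $G$ is bipartite; \textnormal{(a4)} $(\tilde G,\tilde\sigma)$ is balanced.
\item Both graphs have $p$ vertices and $|Q_0|$ edges. The form $q$ has rank $r=p-\nabla$ and corank $|Q_1|-|Q_0|+\nabla$. The number $\nabla$ is a derived invariant.
\item In the basis of projectives, $q$ is connected and Cox-regular. We have $q_i=2$ if some permitted path passes twice through $i$, and $q_i=1$ otherwise.
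\item In the basis of simples, $q$ is semi-Cox-regular. There is at most one almost-full cycle at $i$. We have $q_i=0$ if it has odd length, $q_i=2$ if it has even length, and $q_i=1$ if there is none. If $q$ is connected, then no almost-full cycle has odd length. The converse holds if $p\geq3$.
\item Take either basis, and suppose that $q$ is connected in it. If $q$ is unitary, then $\Dyn(q)=\tD_r$ when $\nabla=0$ and $p\geq4$, and $\Dyn(q)=\tA_r$ otherwise. If $q$ is not unitary, then $\nabla=0$, and $\Dyn(q)=\tC_r$ for $p\geq2$, while $\Dyn(\frac12q)=\tA_1$ for $p=1$.
\end{enumerate}
\end{theorem}

\subsection{The lattice of a bidirected graph}

\begin{lemma}\label{lem:lattice}
Let $(G,\sigma)$ be a connected bidirected graph with $p$ vertices. Up to changing the signs of some coordinates, the image of $\partial$ is $Y_{\tA}$ if $(G,\sigma)$ is balanced, and $Y_{\tD}$ otherwise.
\end{lemma}
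\begin{proof}
Reversing $\sigma$ on all half-edges at one vertex changes the sign of one coordinate and preserves balance. By such changes we make all edges of a spanning tree positive. Their images have the form $\e_\alpha-\e_\beta$ and span $Y_{\tA}$. Now $(G,\sigma)$ is balanced if and only if all edges are positive. The image of a positive edge has coordinate sum $0$, and that of a negative edge has coordinate sum $\pm2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

For any bidirection $\sigma$ of $G$, the $(i,j)$ entry of $\Inc(G,\sigma)\Inc(G,\sigma)^\tr$ is the sum of $\sigma(g)\sigma(h)$ over all $g\in i$ and $h\in j$ that lie in one thread. Separating the cases $g>h$, $g=h$ and $g<h$ gives
\[
\Inc(G,\sigma)\Inc(G,\sigma)^\tr=C_\sigma+C_\sigma^\tr,\qquad (C_\sigma)_{ij}:=\delta_{ij}+\sum_{g\in i,\ h\in j,\ g>h}\sigma(g)\sigma(h).
\]
For $\sigma\equiv1$ the matrix $C_\sigma$ counts permitted paths, so it equals $C$.

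For $(\tilde G,\tilde\sigma)$ the corresponding matrix $\tilde C$ counts forbidden paths $\gamma$ with the sign $(-1)^{\mathrm{length}(\gamma)}$. Thus $C\tilde C$ is a signed count of the factorizations $\gamma'\gamma$ with $\gamma'$ permitted and $\gamma$ forbidden. A non-trivial path has either no such factorization or exactly two. These two differ by moving one arrow, so they cancel. Hence $\tilde C=C^{-1}$, and \eqref{eq:main} follows. In either basis we therefore have
\begin{equation}\label{eq:norm}
q(x)=\tfrac12\|\partial x\|^2,
\end{equation}
where $\partial$ comes from $G$ for the projectives and from $(\tilde G,\tilde\sigma)$ for the simples.

\smallskip
(a), (b) Label the tail of an arrow $a$ by $S(a)$ and its head by $-T(a)$. By~\eqref{eq:slots}, $S$ and $T$ are string functions if and only if the labels come from a map $H\to\{\pm1\}$ with opposite values on $h$ and $\iota h$. The condition $S=-T$ says that this map is constant on threads, that is, it is a proper two-colouring of $G$. So (a2) and (a3) are equivalent.

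Let $w$ be a closed walk in $Q$ without repeated edges. Between consecutive arrows, $w$ either stays in one slot or crosses from a slot $h$ to $\iota h$. The crossings form a closed walk $\bar w$ in $G$. By~\eqref{eq:slots}, they occur exactly at the relations of $w$ and at its changes of direction. The number of changes of direction is even, so the number of relations has the parity of the length of $\bar w$. Every cycle of $G$ arises as some $\bar w$: at each of its vertices, join its two half-edges by the permitted path between them. So (a1) and (a3) are equivalent.

Both graphs have $p$ vertices by~\eqref{eq:p}. By~\eqref{eq:norm} and Lemma~\ref{lem:lattice}, the rank of $q$ is $p-1$ if the graph is balanced and $p$ otherwise. This holds for each of the two graphs. It gives the equivalence of (a3) and (a4), and the formulas for the rank and corank. The derived invariance of $\nabla$ is Corollary~\ref{cor:inv} below, whose proof uses only \eqref{eq:norm} and (a) from this section.

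\smallskip
(c), (d) We have $q_i=\frac12\|\partial\e_i\|^2$ and $q_{ij}=\partial\e_i\cdot\partial\e_j$. Thus $q_i$ is $0$ for a positive loop, $2$ for a negative loop and $1$ for any other edge. In each case $\partial\e_i\in q_i\Z^p$. Hence $q_{ij}\in q_iq_j\Z$, and $q$ is semi-Cox-regular.

An edge $i$ is a loop if and only if its two slots lie in one thread, that is, they are joined by a (unique) permitted path. In $G$ all loops are negative, and $q_{ij}>0$ whenever $i$ and $j$ meet. This proves (c).

In $\tilde G$ the path joining the slots of a loop $i$ is the almost-full cycle at $i$, and the loop is positive exactly when this path has odd length. A positive loop makes $q$ disconnected. Indeed, it has $\partial\e_i=0$, and $|Q_0|\geq2$ because the only gentle quiver with one vertex is a full cycle. Conversely, suppose that $p\geq3$ and there is no positive loop. Then $q_{ij}\neq0$ whenever $i$ and $j$ have exactly one common vertex. This links all edges of a spanning tree to each other. Since $p\geq3$, it also links every other edge to a tree edge. This proves (d).

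\smallskip
(e) Suppose that $q$ is unitary, so there are no loops and $p\geq2$. The surjection $\partial$ onto its image splits. By Lemma~\ref{lem:lattice}, $q$ is therefore equivalent to a zero form plus the form of $Y_{\tA}$ if $\nabla=1$, or of $Y_{\tD}$ if $\nabla=0$. The case $\nabla=0$, $p=2$ does not occur: the vectors $\partial\e_i$ would fill two orthogonal lines, and $q$ would be disconnected. Since $\tD_3=\tA_3$, the claim follows.

Suppose that $q$ is not unitary. By (c) and (d) there is a negative loop and no positive one, so $\nabla=0$. If $p\geq2$, some edge is not a loop, so some $q_i$ equals $1$. Together with $q_iq_j\mid q_{ij}$, this gives type $\tC_r$. If $p=1$, then $\frac12q(x)=(\sum_i\pm x_i)^2$, which has type $\tA_1$.\qed

\section{Roots and indecomposable complexes}\label{sec:roots}

From now on $\partial=\Inc(G)^\tr$, and $\|y\|_1=\sum_\alpha|y_\alpha|$.

Let $w=(h_1,\dots,h_{2\ell})$ be a reduced walk with edges $i_1,\dots,i_\ell$, and let $m\in\Z$. The \textbf{string complex} $X_{m,w}$ is $\bigoplus_tP_{i_t}$, with $P_{i_1}$ in degree $m$. For each $t<\ell$ its differential has one component between $P_{i_t}$ and $P_{i_{t+1}}$. This component is right multiplication by the permitted path joining $h_{2t}$ and $h_{2t+1}$, and it starts at the summand of the larger of these two slots. For any walk put $\inc(w)=\sum_t(-1)^{t-1}\e_{i_t}$. If $w$ has ends $\alpha$ and $\beta$, then
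\begin{equation}\label{eq:tele}
[X_{m,w}]=(-1)^m\inc(w),\qquad \partial\inc(w)=\e_\alpha-(-1)^\ell\e_\beta .
\end{equation}
The first formula is for reduced walks. The second holds for all walks, because the sum telescopes. A \textbf{band complex} is built in the same way around a closed walk, with $P_{i_t}\otimes_kK$ in place of $P_{i_t}$ and one component twisted by an automorphism of the vector space $K$.

\begin{theorem}\label{thm:B}
We have
\begin{equation}\label{eq:P}
\Pd(A)=\{x\in\Z^{Q_0}:\|\partial x\|_1\leq2\}=\{[X_{m,w}]: m\in\Z,\ w\text{ a reduced walk}\},
\end{equation}
and $\roots_q(0)\cup\roots_q(1)\subseteq\Pd(A)\subseteq\roots_q(0)\cup\roots_q(1)\cup\roots_q(2)$. Moreover:
\begin{enumerate}
\item $\roots_q(0)$ consists of the classes $[X_{m,w}]$ with $w$ closed of even length.
\item $\roots_q(1)$ consists of the classes $[X_{m,w}]$ with $w$ open.
\item $\Pd(A)\cap\roots_q(2)$ consists of the classes $[X_{m,w}]$ with $w$ closed of odd length.
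\item $\Pd(A)=\roots_q(0)\cup\roots_q(1)$ if and only if $\nabla=1$.
\item The class of every band complex lies in $\roots_q(0)$.
\end{enumerate}
\end{theorem}

Subsections~\ref{subsec:bound} and~\ref{subsec:walks} provide three inclusions that together give \eqref{eq:P}.

\subsection{A bound for indecomposable complexes}\label{subsec:bound}

\begin{lemma}\label{lem:local}
Let $U=\bigoplus_jU_j$ be a finite dimensional vector space. Equip $B=\prod_j\End_k(U_j)$ with a form $(f,g)=\sum_j\pm\Tr(f_jg_j)$. If $R$ is a local unital subalgebra of $B$ and $R^\perp R^\perp\subseteq R$, then $\dim U\leq2$.
\end{lemma}
\begin{proof}
If $R^\perp$ contains a unit $f$ of $B$, then $fR^\perp\subseteq R$. Otherwise, for $f,g\in R^\perp$ the product $fg$ is a non-unit of $R$. It is then nilpotent, so $(f,g)=0$, and hence $R^\perp\subseteq R^{\perp\perp}=R$. In both cases $\dim R^\perp\leq\dim R$, so $\dim B\leq2\dim R$.

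Let $c=\dim R/\rad R$ and $u_j=\dim U_j$. The composition factors of the $R$-module $U_j$ have dimension $c$. So $\rad R$ acts on $U_j$ by strictly block triangular matrices with blocks of size $c$. Therefore
\[
\dim B\ \leq\ 2c+2\dim\rad R\ \leq\ 2c+\sum_j(u_j^2-cu_j)\ =\ \dim B+c\,(2-\dim U).\qedhere
\]
\end{proof}

Let $X$ be a bounded complex of projectives, with underlying module $\bigoplus_tP_{i_t}$. Consider the complex of vector spaces
\[
W=\Hom_A(X,M)=\bigoplus_{\alpha\in V}W_\alpha,\qquad W_{\alpha,m}=\Hom_A(X^m,M_\alpha),
\]
with differential $d$. Since $\Hom_A(P_i,M)=\one_iM$, the pairs $x=(t,h)$ with $h\in i_t$ form a basis of $W$. Put $|x|=h$ and $\iota x=(t,\iota h)$. Counting basis vectors shows that
\begin{equation}\label{eq:chi}
(\partial[X])_\alpha\ \text{ is the Euler characteristic of }W_\alpha.
\end{equation}
Let $L=\prod_{\alpha,m}\End_k(W_{\alpha,m})$, and let $f_{xy}$ be the coefficient of $x$ in $f(y)$. Define
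\[
L_\pm=\{f\in L:\ f_{xy}=0\text{ unless }|x|\geq|y|,\ \text{ and }f_{\iota x,\iota y}=\pm f_{xy}\text{ if }|x|=|y|\}.
\]
Right multiplication by $a\in\one_iA\one_j$, as a map $P_i\to P_j$, induces the map $\one_jM\to\one_iM$ with matrix $a$. So by~\eqref{eq:matrix} the functor $\Hom_A(-,M)$ is faithful on projectives. It identifies the chain endomorphisms of $X$ with the elements of $L_+$ that commute with $d$, reversing products.

\begin{proposition}\label{prop:two}
If $X$ is indecomposable in $\per A$, then the homology $\Ho(W)$ has total dimension at most $2$. In particular, $\|\partial[X]\|_1\leq2$.
\end{proposition}
\begin{proof}
Let $\str$ denote the alternating sum of the traces in all degrees. The form
\[
(f,g)=\str(fg)=\sum_{x,y}(-1)^{\deg x}f_{xy}g_{yx}
\]
on $L$ is symmetric and non-degenerate. For $f\in L_+$ and $g\in L_-$ only terms with $|x|=|y|$ survive, and the terms for $(x,y)$ and $(\iota x,\iota y)$ cancel. Each of $L_+$ and $L_-$ has dimension $\frac12\dim L$. Hence $L_+^\perp=L_-$. Multiplying triangular matrices shows that $L_-L_-\subseteq L_+$. These statements hold in every characteristic.

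We now pass to homology. Let $Z\subseteq L$ be the algebra of chain maps. Let $N\subseteq Z$ be the ideal of the maps $ds+sd$, where $s$ is a homotopy preserving each $W_\alpha$. Since $(f,ds+sd)=\str((fd-df)s)$, we have $N^\perp=Z$. Over a field,
\[
Z/N=B:=\prod_{\alpha,m}\End_k(\Ho_m(W_\alpha)),
\]
and the induced form on $B$ is again $\str(fg)$, by the Hopf trace formula. Let $R_\pm$ be the image of $Z\cap L_\pm$ in $B$. Then
\[
Z\cap(Z\cap L_+)^\perp=Z\cap(N+L_-)=N+(Z\cap L_-).
\]
Thus $R_+^\perp=R_-$, and $R_-R_-\subseteq R_+$.

We may assume that $\Ho(W)\neq0$. Then $R_+$ is a non-zero quotient of $\End_{\per A}(X)^{\mathrm{op}}$, so it is local. Lemma~\ref{lem:local} gives $\dim\Ho(W)\leq2$. The last claim follows from~\eqref{eq:chi}.
\end{proof}

\subsection{Walks and string complexes}\label{subsec:walks}

\begin{lemma}\label{lem:string}
If $w$ is a non-trivial reduced walk, then $X_{m,w}$ is indecomposable in $\per A$.
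\end{lemma}
\begin{proof}
Here $W$ has a basis $x_1,\dots,x_{2\ell}$ with $|x_s|=h_s$, and $\iota$ exchanges $x_{2t-1}$ and $x_{2t}$. Let $\mu$ exchange $x_{2t}$ and $x_{2t+1}$ for $0<t<\ell$, and fix $x_1$ and $x_{2\ell}$. In each pair exchanged by $\mu$, the map $d$ sends one vector to the other, and it kills all remaining basis vectors. So $\dim\Ho(W)=2$, and $X_{m,w}\neq0$ in $\per A$.

Give a basis vector type $0$ if it lies in $\operatorname{im}d$, type $1$ if it is $x_1$ or $x_{2\ell}$, and type $2$ otherwise. Let $f\in L_+$ commute with $d$. Then $f$ preserves $\operatorname{im}d$ and $\ker d$. So $f_{xy}\neq0$ implies both $\mathrm{type}(x)\leq\mathrm{type}(y)$ and $|x|\geq|y|$. Moreover,
\[
f_{\iota x,\iota y}=f_{xy}\ \text{ if }|x|=|y|,\qquad f_{\mu x,\mu y}=f_{xy}\ \text{ if }\mathrm{type}(x)=\mathrm{type}(y),
\]
the second by $fd=df$. As $\iota$ and $\mu$ generate a transitive group, the diagonal of $f$ is constant.

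Draw an arrow $y\to x$ whenever $x\neq y$ and $f_{xy}\neq0$. Along an oriented cycle both $|x|$ and the type are constant, so $\iota$ and $\mu$ send cycles to cycles. If there were a cycle, there would be one through $x_1$, and by type its vertex set would be $\{x_1,x_{2\ell}\}$. Applying $\iota$ and $\mu$ alternately gives cycles on $\{x_2,x_{2\ell-1}\},\dots,\{x_\ell,x_{\ell+1}\}$. Then $h_\ell=h_{\ell+1}$, which is impossible in a reduced walk. So there is no cycle, and $f$ is a scalar plus a nilpotent map. Hence the endomorphism algebra of $X_{m,w}$ is local.
\end{proof}

\begin{lemma}\label{lem:euler}
If $x\in\Z^{Q_0}$ and $\|\partial x\|_1\leq2$, then $x=\pm\inc(w)$ for some reduced walk $w$.
\end{lemma}
\begin{proof}
Write $x_i=a_i-b_i$ with $a_i,b_i\geq1$, and replace the edge $i$ by $a_i$ red and $b_i$ blue copies. At each vertex, pair red half-edges with blue ones as far as possible. In total $\|\partial x\|_1\leq2$ half-edges remain unpaired. The pairing splits the edges into trails of alternating colours, and all but at most one of them close up cyclically.

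Choose the pairing with the fewest trails, and suppose there are at least two. As $G$ is connected, some cyclic trail meets another trail at a vertex. Take a half-edge of the other trail at this vertex, and one of the same colour on the cyclic trail. Exchanging their roles in the pairing merges the two trails, a contradiction.

So there is a single trail. It gives a walk $w$ in $G$ with $x=\pm\inc(w)$. Deleting an edge that is followed by its inverse does not change $\inc(w)$, so $w$ can be made reduced.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

In~\eqref{eq:P}, the first set lies in the second by Proposition~\ref{prop:two}. The second lies in the third by Lemma~\ref{lem:euler} and~\eqref{eq:tele}. The third lies in the first by Lemma~\ref{lem:string}.

If $q(x)\leq1$, then $\|\partial x\|_1\leq\|\partial x\|^2=2q(x)\leq2$, so $x\in\Pd(A)$. By~\eqref{eq:norm} and~\eqref{eq:tele}, $q([X_{m,w}])$ is $0$ if $w$ is closed of even length, $1$ if $w$ is open, and $2$ if $w$ is closed of odd length. This proves the two inclusions and (a)--(c). Claim (d) follows from (c) and Theorem~\ref{thm:A}(a), since a graph is bipartite exactly when it has no reduced closed walk of odd length. Finally, the degrees in a band complex change by $\pm1$ at each step around its closed walk $w$. So $w$ has even length, and the class $\pm\dim(K)\inc(w)$ lies in $\ker\partial$. This proves (e).\qed

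\begin{corollary}\label{cor:inv}
The number $\nabla$ is a derived invariant of gentle algebras.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:B}, $\nabla=0$ if and only if $\sum_m(-1)^m\dim\Hom(X,X[m])=2$ for some indecomposable $X\in\per A$.
\end{proof}

This completes the proof of Theorem~\ref{thm:A}. With the corank formula, it also recovers the derived invariance of $|Q_1|$ from~\cite[Proposition~B]{AAG}.

\section{The Coxeter transformation}\label{sec:cox}

The Coxeter transformation $\Psi$ is the map that the Auslander--Reiten translation induces on $K_0(\per A)$, and $\psi_A(z)=\det(z-\Psi)$. Since the translation is $\nu[-1]$, we have $\Psi[P_i]=-[E_i]$.

\subsection{The Avella-Alaminos--Geiss invariant}

Let $\rho$ send each slot to the next one in its thread, and the last slot of a thread to the first. Let $h_0$ be the first slot of a thread $\alpha$, and put $h_t=(\rho\iota)^th_0$. Let $\ell=\ell_\alpha\geq1$ be minimal such that $h_\ell$ is again the first slot of a thread, and call this thread $\xi\alpha$. As the first return map of the permutation $\rho\iota$, the map $\xi$ is a permutation of $V$.

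The arrows $\iota h_{t-1}\to h_t$ for $0<t<\ell$ form the forbidden thread that leads from the start of $\alpha$ to the end of $\xi\alpha$. Its length is $\ell_\alpha-1$. The passage from $\xi\alpha$ to $\alpha$ is one step of the algorithm that defines $\varphi_A$ in~\cite{AAG}. Thus, for $n>0$, the number $\varphi_A(n,m)$ counts the cycles $\mathcal O$ of $\xi$ with
\begin{equation}\label{eq:AAG}
|\mathcal O|=n\qquad\text{and}\qquad\sum_{\alpha\in\mathcal O}(\ell_\alpha-1)=m.
\end{equation}

\subsection{Proof of Theorem C}

For a slot $h$, let $U_h\subseteq M$ be the submodule spanned by the slots $g\geq h$. The map $P_{\bar h}\to U_h$, $a\mapsto ah$, is surjective, and its kernel is spanned by the $\eps_{g,\iota h}$ with $g>\iota h$. This kernel is zero if $\iota h$ is the last slot of its thread, and is isomorphic to $U_{\rho\iota h}$ otherwise. Starting from $M_\alpha=U_{h_0}$, we obtain a resolution
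\[
0\to P_{\bar h_{\ell-1}}\to\dots\to P_{\bar h_1}\to P_{\bar h_0}\to M_\alpha\to0 .
\]
So $M_\alpha$ is perfect, and we can define $J:\Z^V\to\Z^{Q_0}$ by $J\e_\alpha=[M_\alpha]$. This class is $\inc(w)$ for the walk $w=(h_0,\iota h_0,\dots,h_{\ell-1},\iota h_{\ell-1})$, whose ends are $\alpha$ and $\xi\alpha$. By~\eqref{eq:tele},
\begin{equation}\label{eq:perm}
(1-\partial J)\,\e_\alpha=(-1)^{\ell_\alpha}\e_{\xi\alpha}.
\end{equation}

Next let $i=\{h,\iota h\}$. The module $\Lambda\one_i$ consists of two columns, so it is $M_{v(h)}\oplus M_{v(\iota h)}$, and its class is $J\partial\e_i$. Consider the $A$-linear map
\[
\Lambda\one_i\longrightarrow D(\one_iA),\qquad\lambda\longmapsto\bigl(a\mapsto(a\lambda)_{hh}-(a\lambda)_{\iota h,\iota h}\bigr).
\]
On the basis of paths of $\one_iA$, this functional takes the values $\lambda_{hh}-\lambda_{\iota h,\iota h}$, $\lambda_{gh}$ for $g<h$, and $-\lambda_{g,\iota h}$ for $g<\iota h$. So the map is surjective, and its kernel is $A\one_i$ by~\eqref{eq:matrix}. This gives an exact sequence
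\[
0\to P_i\to M_{v(h)}\oplus M_{v(\iota h)}\to E_i\to0 .
\]
Hence $\Psi\e_i=-[E_i]=\e_i-J\partial\e_i$, that is, $\Psi=1-J\partial$. Sylvester's determinant identity now gives
\[
\psi_A(z)=\det\bigl((z-1)+J\partial\bigr)=(z-1)^{|Q_0|-|V|}\det\bigl(z-(1-\partial J)\bigr).
\]
The exponent is $|Q_1|-|Q_0|$ by~\eqref{eq:p}. By~\eqref{eq:perm}, $1-\partial J$ is a signed permutation matrix. A cycle as in~\eqref{eq:AAG} has length $n$, and the product of its signs is $(-1)^{n+m}$. It therefore contributes the factor $z^n-(-1)^{n+m}$.\qed

\end{document}
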